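# Tracking Time-Varying Variational Inequalities without Strong Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

The sharpest tracking guarantees for time-varying variational inequalities rest on a contraction property, which is unavailable for general monotone problems. We show that monotonicity is enough, and we determine what the missing contraction costs. Suppose that $L$-Lipschitz monotone operators on $\mathbb R^d$ change arbitrarily for $T\ge 2d$ rounds, while their solutions start within distance $M$ of a known point and have quadratic path length at most $Q$. With two evaluations per round, the minimax cumulative residual is $\Theta\big(L\sqrt d\,(M+\sqrt{TQ})\big)$, with absolute constants. The proof extends the optimal $\sqrt d$ regret of cutting-plane methods from a fixed target to a moving one. A second algorithm knows nothing about the horizon or the path, and its residual is $O(L\sqrt{d\log d})$ times the distance travelled by the solutions. In zero-sum matrix games each player can run it separately. The cumulative duality gap is then linear in the path length of the equilibria, however much the payoffs vary.

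## 1. Introduction and setting.

When the data of an equilibrium problem drift, one would like the cost of following the equilibrium to be proportional to how much it moves. Hadiji, Sachs and Guzmán (2024) prove such a guarantee for variational inequalities (VIs) whenever a contractive update is available. This covers strongly monotone problems, with a constant that blows up as the monotonicity modulus tends to zero. It does not cover bilinear zero-sum games in general, and they leave open whether the slower rates known for these games can be improved. We find the optimal rate for the whole class of Lipschitz monotone operators.

**Formal setting.** Fix a closed convex set $\mathcal Z\subseteq\mathbb R^d$ and a starting point $Z_0\in\mathcal Z$. Norms are Euclidean unless stated otherwise. In round $t$ the learner plays $Z_t\in\mathcal Z$. The environment, which may look at $Z_t$, picks an $L$-Lipschitz monotone operator $F_t:\mathcal Z\to\mathbb R^d$ that has a solution $Z_t^\star\in\mathcal Z$:
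$$\langle F_t(Z_t^\star),Z-Z_t^\star\rangle\ge0\qquad\text{for all }Z\in\mathcal Z.$$
The learner knows $L$, and may evaluate $F_t$ at $Z_t$ and at one further point, as the extra-gradient method does. Nothing is assumed about $F_t-F_{t-1}$. Solutions need not be unique, and our bounds apply to any selection of them. Write
$$D_0=\|Z_1^\star-Z_0\|,\qquad P_T^1=\sum_{t=2}^T\|Z_t^\star-Z_{t-1}^\star\|,\qquad P_T^\star=\sum_{t=2}^T\|Z_t^\star-Z_{t-1}^\star\|^2,$$
so that $P_T^1\le\sqrt{TP_T^\star}$. Following Hadiji et al., a problem is *tame* if $P_T^\star=O(T^\alpha)$ for some $\alpha\in[0,1)$.

Without strong monotonicity, the feedback need not identify $Z_t^\star$. We therefore measure the natural residual
$$\operatorname{res}_t(Z)=2L\,\Big\|Z-\operatorname{Proj}_{\mathcal Z}\Big(Z-\frac{F_t(Z)}{2L}\Big)\Big\|,\qquad \operatorname{Res}_T=\sum_{t=1}^T\operatorname{res}_t(Z_t).$$
It vanishes exactly at solutions and equals $\|F_t(Z)\|$ when $\mathcal Z=\mathbb R^d$. If $\mathcal Z$ has diameter $D$ and $\|F_t\|\le G$, the projection inequality gives
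$$\max_{Z'\in\mathcal Z}\langle F_t(Z),Z-Z'\rangle\le\Big(D+\frac G{2L}\Big)\operatorname{res}_t(Z).$$
So in a monotone game, the residual controls the players' total incentive to deviate.

**Summary of contributions.**

1. We determine the minimax residual of tame monotone problems up to an absolute constant (Sections 2 and 3). Its dependence on $T$ is the same as under strong monotonicity, and $\sqrt d$ takes the place of the condition-number factor.
2. We give an algorithm that needs no knowledge of $T$ or of the path (Section 4). Its bound is linear in $P_T^1$ and optimal up to $\sqrt{\log d}$. It extends to nearly periodic problems of unknown period, and a variant solves only polynomially many convex programs.
3. For matrix games we obtain a bound of the same form with no coordination between the players (Section 5).

| Problem | Upper bound | Lower bound |
|---|---|---|
| Monotone VI, $D_0\le M$, $P_T^\star\le Q$ | $L\sqrt d\,(M+\sqrt{TQ})$ | $L\sqrt d\,(M+\sqrt{TQ})$ |
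| Monotone VI, unknown path and horizon | $L\sqrt{d\log d}\,(D_0+P_T^1)$ | $L\sqrt d\,(D_0+P_T^1)$ |
| Matrix games, $N$ actions, $\ell_1$ path length $P_T$ | $\sqrt{N\log N}\,(1+P_T)$ | $\sqrt N\,(1+P_T)$ |

*Table 1: Cumulative residual or duality gap, up to absolute constants. The lower bounds assume a long enough horizon.*

### 1.1 Dynamic regret minimization.

Against arbitrary comparators of path length $P$, the optimal dynamic regret for Lipschitz convex losses is of order $\sqrt{T(1+P)}$ (Zinkevich, 2003; Zhang, Lu and Zhou, 2018). A reduction to such a bound cannot get below $\sqrt T$. Solutions are special comparators, however: the instantaneous regret against them is never negative. Our two main theorems are dynamic regret bounds that exploit this. Each concedes a constant fraction of the loss, and in return pays only for the movement of the comparator.

### 1.2 Related work.

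Tracking under curvature is studied by Mokhtari et al. (2016), Duvocelle et al. (2023) and Hadiji et al. (2024). Yang et al. (2016) obtain regret linear in the path length for smooth convex functions whose gradients vanish at the minimizers. Simonetto (2017) analyzes time-varying averaged operators. For zero-sum games, the bounds of Zhang et al. (2022) and Anagnostides et al. (2023) depend on the variation of the payoffs as well as that of the equilibria.

For a *fixed* target, the abstract problem of Section 2.1 is the cutting-plane game of Gollapudi et al. (2021). Cai et al. (2026) gave an efficient algorithm with regret $O(d)$. The optimal order $\sqrt d$ was obtained by Sakaue (2026a) for online inverse optimization, and by Gupta et al. (2026) for the game itself, in polynomial time. Sakaue (2026b) proves the fixed-comparator case of Theorem 2.1, including its absolute-value term, and derives small-loss bounds. These papers use matrix weights or variable metrics. Our argument for moving targets is different.

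Section 4 uses the conjugate work function of Sellke (2020) for convex body chasing; see also Argue et al. (2020). Feeding the halfspaces of Example 2.1 to his algorithm already gives a bound linear in $P_T^1$, with factor $\min\{d,\sqrt{d\log T}\}$. We have not seen this consequence stated. A black-box reduction to chasing cannot beat order $d$ uniformly in $T$, by the lower bound of Christianson (2026). Our analysis is also related to the stability analysis of perturbed leaders by Abernethy et al. (2019).

## 2. Tracking by cuts.

### 2.1 Cuts imply tracking.

**Definition 2.1 (Cut).** A vector $g$ with $\|g\|\le1$ is a *cut of depth* $\gamma\ge0$ at $Z$, for the target $u$, if $\langle g,Z-u\rangle\ge\gamma$.

In the next two theorems, the feedback of round $t$ may depend on $Z_t$. Comparator paths $u_1,\dots,u_T$ lie in $\mathcal Z$, and $u_0=Z_0$.

**Theorem 2.1.** *Fix $T$, $M$ and $Q$. Suppose that after playing $Z_t$ the learner sees a vector $g_t$ with $\|g_t\|\le 1$. There is a deterministic strategy such that, for every path with $\|u_1-Z_0\|\le M$ and $\sum_{t=2}^T\|u_t-u_{t-1}\|^2\le Q$, the regrets $r_t=\langle g_t,Z_t-u_t\rangle$ satisfy*
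$$\sum_{t=1}^Tr_t\le\frac12\sum_{t=1}^T|r_t|+29\sqrt d\,\big(M+\sqrt{TQ}\big).$$
*In particular, if each $g_t$ is a cut of depth $\gamma_t$ at $Z_t$ for $u_t$, then $\sum_t\gamma_t\le58\sqrt d\,(M+\sqrt{TQ})$.*

This strategy never sees the depths. When it does see them, no prior knowledge is needed. Call $\ell(u)=(c+\langle g,u\rangle)_+$ a *hinge* if $\|g\|\le1$, and put
$$\rho_d=\pi\sqrt{2d\ln(d+2)}.$$

**Theorem 2.2.** *Fix $\varepsilon\in(0,1)$. Suppose that after playing $Z_t$ the learner sees a hinge $\ell_t$. The deterministic Algorithm 1 satisfies, for every $T$ and every path,*
$$(1-\varepsilon)\sum_{t=1}^T\ell_t(Z_t)\le\sum_{t=1}^T\ell_t(u_t)+\frac{\rho_d}{2\varepsilon}\sum_{t=1}^T\|u_t-u_{t-1}\|.$$
*The same holds with the path measured in $\ell_1$, when hinges are only required to have $\|g\|_\infty\le1$.*

A cut of known depth defines the hinge
$$\ell_t(u)=\big(\gamma_t+\langle g_t,u-Z_t\rangle\big)_+,\tag{1}$$
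which equals $\gamma_t$ at $Z_t$ and vanishes at the target. With $\varepsilon=1/2$ we get $\sum_t\gamma_t\le2\rho_d\sum_t\|u_t-u_{t-1}\|$. Theorem 2.2 also covers any nonnegative convex loss with subgradients of norm at most one: replace it by the positive part of its tangent at $Z_t$.

### 2.2 Examples of cuts.

**Example 2.1 (Monotone operators).** This is the separating hyperplane of extra-gradient projection methods (Korpelevich, 1976; Solodov and Tseng, 1996). Anagnostides et al. (2025) use a related cut within the ellipsoid method. Set $\eta=1/(2L)$ and
$$\tilde Z=\operatorname{Proj}_{\mathcal Z}(Z-\eta F(Z)),\qquad e=Z-\tilde Z,\qquad v=e-\eta\big(F(Z)-F(\tilde Z)\big).$$
Let $Z^\star$ be a solution. The projection inequality gives $\langle e-\eta F(Z),\tilde Z-Z^\star\rangle\ge0$, and monotonicity gives $\langle F(\tilde Z),\tilde Z-Z^\star\rangle\ge0$. Hence $\langle v,Z-Z^\star\rangle\ge\langle v,e\rangle$. Since $\|v-e\|\le\|e\|/2$,
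$$2\langle v,e\rangle\ge\|v\|^2+\tfrac34\|e\|^2\ge\sqrt3\,\|v\|\,\|e\|.$$
So $g=v/\|v\|$ is a cut of known depth $\frac{\sqrt3}{4L}\operatorname{res}(Z)$; take $g=0$ if $e=0$. Monotonicity entered only through the Minty condition $\langle F(z),z-Z^\star\rangle\ge0$, so that condition suffices.

**Example 2.2 (Nonexpansive updates).** Suppose an update $Z\mapsto Z_+$ satisfies $\|Z_+-Z^\star\|\le\|Z-Z^\star\|$. This is the contraction property of Hadiji et al. with constant one, where their bound is infinite. Expanding the square shows that the direction of $Z-Z_+$ is a cut of depth $\frac12\|Z-Z_+\|$.

**Example 2.3 (Nonsmooth optimization).** If $f_t$ is convex with subgradients bounded by $G$, a subgradient divided by $G$ is a cut of depth $(f_t(Z_t)-\min_{\mathcal Z}f_t)/G$. Theorem 2.1 gives dynamic regret $58G\sqrt d\,(M+\sqrt{TQ})$ against the minimizers, from one subgradient per round and no function values.

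Example 2.1 and the two theorems give our main tracking result.

**Corollary 2.1.** *Let the $F_t$ be monotone and $L$-Lipschitz, and allow two evaluations per round.*

*(a) Given $T$ and bounds $D_0\le M$, $P_T^\star\le Q$, a deterministic algorithm achieves*
$$\operatorname{Res}_T\le134\,L\sqrt d\,\big(M+\sqrt{TQ}\big).$$

*(b) With none of this knowledge, a deterministic algorithm achieves, for all $T$,*
$$\operatorname{Res}_T\le21\,L\sqrt{d\ln(d+2)}\,\big(D_0+P_T^1\big).$$

### 2.3 Tightness of analysis.

The following bounds hold for general algorithms. They are proved in Appendix A.

**Theorem 2.3.** *Let $\mathcal Z=\mathbb R^d$.*

*(a) Let $T\ge2d$ and $M,Q\ge0$. For any randomized algorithm, even one that sees all of $F_t$ after playing, there is an instance with $D_0\le M$, $P_T^\star\le Q$ and*
$$\mathbb E\operatorname{Res}_T\ge\tfrac13L\sqrt d\,\big(M+\sqrt{TQ}\big).$$

*(b) Let $T$ be a multiple of $d$ and let $P>0$. For any deterministic algorithm with finitely many evaluations per round, there is an instance with unique solutions, $D_0+P_T^1\le P$ and $\operatorname{Res}_T\ge\frac18L\sqrt d\,P$.*

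**Remark 2.1 (Classical methods do not suffice).** In the plane, let $F_t(z)=L\,a_ta_t^\top z$, where the unit vector $a_t$ satisfies $\langle a_t,Z_t\rangle=\|Z_t\|/\sqrt T$. The origin is always a solution. Forward, extra-gradient and resolvent steps all move along $a_t$, so for any step sizes $\|Z_{t+1}\|^2\ge(1-1/T)\|Z_t\|^2$. Started at $Z_0$, these methods suffer $\operatorname{Res}_T\ge LD_0\sqrt{T/e}$. Corollary 2.1 gives $O(LD_0)$.

**Remark 2.2 (Why residuals are not squared).** In dimension one, let $F_t=0$ for $t<T$, while the solution drifts at speed $\sqrt{Q/(T-1)}$ in a random direction. Then take $F_T(z)=L(z-Z_T^\star)$. The last squared residual alone has expectation at least $L^2(T-1)Q$, so no bound of order $P_T^\star$ is possible.

### 2.4 Tracking guarantees and comparison to existing results.

We compare cumulative errors on tame problems. Nonexpansiveness of the projection gives $\operatorname{res}_t(Z)\le5L\|Z-Z_t^\star\|$, so the squared-distance bound of Hadiji et al. yields the first row below by Cauchy–Schwarz. The second row is the usual Fejér argument. Moving by $-\gamma_tg_t$ and projecting gives $\sum_t\gamma_t^2\le D^2+2DP_T^1$ on a domain of diameter $D$.

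| Method | Rate | Setting |
|---|---|---|
| Hadiji et al. (2024), forward steps | $(L/\mu)^2\,T^{(1+\alpha)/2}$ | $\mu$-strongly monotone, one evaluation |
| Extra-gradient projection | $T^{(3+\alpha)/4}$ | Monotone, bounded domain, two evaluations |
| Zhang et al. (2022) | Between $\sqrt T$ and $T$, depending also on payoff variation | Matrix games, one evaluation |
| Corollary 2.1(a) | $\sqrt d\;T^{(1+\alpha)/2}$ | Monotone, any domain, two evaluations |

If an error bound $\operatorname{dist}(Z,\text{solutions of }F_t)\le\operatorname{res}_t(Z)/\mu$ happens to hold, our results also bound the cumulative distance to the solution sets. The algorithms need not know $\mu$.

## 3. Optimal tracking of tame problems.

We prove Theorem 2.1 by reducing it to a martingale inequality, in the spirit of minimax analyses of online learning (Abernethy et al., 2009). The potential is the maximal correlation of the target with a Gaussian vector. This functional comes from optimal transport, and it was used to study the variation of martingales by Mertens and Zamir (1977) and De Meyer (2010).

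Applied directly, the potential reacts too weakly to cuts that remove only a rare tail. We apply it instead to a copy of the target whose martingale increments carry random signs. Each cut then corresponds to a symmetric binary choice.

### 3.1 A Gaussian potential.

For a random vector $X$ with finite support in $\mathbb R^d$, let
$$\mathcal G(X)=\sup\mathbb E\langle\xi,X\rangle,$$
where the supremum is over all couplings of $X$ with $\xi\sim\mathcal N(0,I_d)$. This functional vanishes on constants and is translation invariant. It is concave in the law of $X$, since couplings can be mixed. By gluing couplings and applying Cauchy–Schwarz,
$$|\mathcal G(X)-\mathcal G(X')|\le\sqrt d\,\big(\mathbb E\|X-X'\|^2\big)^{1/2}.\tag{2}$$
Throughout this section, $0/0=0$.

**Lemma 3.1.** *Let $\sigma$ be a uniform sign independent of $X$. Let $v\in\mathbb R^d$, $\|g\|\le1$ and $a=|\langle g,v\rangle|$. If $\mathbb P(|\langle g,X\rangle|\le\lambda)\ge1/2$, then*
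$$\mathcal G(X+\sigma v)-\mathcal G(X)\ge\frac{\sqrt{2\pi}}{16}\cdot\frac{a^2}{a+\lambda}.$$

*Proof.* For $a=0$ this follows from concavity. Otherwise we may assume $\|g\|=1$, because normalizing $g$ multiplies $a$ and $\lambda$ by the same factor, which is at least one.

Let $I(p)$ be the standard normal density at the $p$-quantile, with $I(0)=I(1)=0$. For a finitely supported scalar $S$ with distribution function $H$,
$$\mathcal G(S)=\int I(H(z))\,dz.\tag{3}$$
Indeed, $\mathbb E[\xi S]=\int\mathbb E[\xi\mathbf 1\{S>z\}]\,dz$, and the increasing coupling maximizes every integrand. Moreover $I''=-1/I\le-\sqrt{2\pi}$, so
$$I\Big(\frac{p+q}2\Big)-\frac{I(p)+I(q)}2\ge\frac{\sqrt{2\pi}}8(p-q)^2.\tag{4}$$

Fix any coupling $(\xi,X)$, with $\sigma$ independent of both. Write $\xi=\xi_\perp+\xi_1g$ with $\xi_\perp\perp g$. Let $S=\langle g,X\rangle$, and let $H$ be its conditional distribution function given $\xi_\perp$. Conditionally on $\xi_\perp$, let $\xi_1'$ be a standard normal variable coupled increasingly with $S+\sigma\langle g,v\rangle$. Then $\xi'=\xi_\perp+\xi_1'g$ is standard Gaussian, and $\mathbb E\langle\xi_\perp,\sigma v\rangle=0$.

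The conditional distribution function of $S+\sigma\langle g,v\rangle$ is $\frac12(H(z+a)+H(z-a))$. Apply (3) and (4) conditionally on $\xi_\perp$, and then Jensen's inequality:
$$\mathbb E\langle\xi',X+\sigma v\rangle-\mathbb E\langle\xi,X\rangle\ge\frac{\sqrt{2\pi}}8\,\mathbb E\!\int\big(H(z+a)-H(z-a)\big)^2dz\ge\frac{\sqrt{2\pi}}8\int p(z)^2dz,$$
where $p(z)=\mathbb P(z-a<S\le z+a)$. The integral of $p$ over $[-\lambda-a,\lambda+a]$ is at least $2a\,\mathbb P(|S|\le\lambda)\ge a$. By Cauchy–Schwarz, $\int p^2\ge a^2/(2a+2\lambda)$. Taking the supremum over couplings finishes the proof. ∎

### 3.2 A martingale inequality.

Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_T$ be a filtration on a finite probability space, with $\mathcal F_0$ trivial. Write $\mathbb E_s$ for conditional expectation given $\mathcal F_s$, and $\Delta_s=\mathbb E_s-\mathbb E_{s-1}$.

We use the weak-type inequality of Burkholder (1979). If $(f_s)$ is a real martingale with $f_0=0$, and $\sigma_s\in\{\pm1\}$ are constants, then for every $\lambda>0$,
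$$\lambda\,\mathbb P\Big(\Big|\sum_{s=1}^n\sigma_s(f_s-f_{s-1})\Big|\ge\lambda\Big)\le2\,\mathbb E|f_n|.\tag{5}$$

**Lemma 3.2.** *Let $u_0$ be deterministic and let $u_1,\dots,u_T$ be $\mathcal F_T$-measurable vectors. Let $g_t$ be $\mathcal F_t$-measurable with $\|g_t\|\le1$. Put*
$$a_t=|\langle g_t,\Delta_tu_t\rangle|,\qquad b_t=\mathbb E_t|\langle g_t,u_t-\mathbb E_tu_t\rangle|.$$
*Then*
$$\sum_{t=1}^T\mathbb E\frac{a_t^2}{a_t+4b_t}\le\frac{16\sqrt d}{\sqrt{2\pi}}\sum_{t=1}^T\big(\mathbb E\|u_t-u_{t-1}\|^2\big)^{1/2}.$$

*Proof.* Take independent uniform signs $\sigma_1,\dots,\sigma_T$, independent of $\mathcal F_T$, and define
$$Y_t=\sum_{s=1}^T\sigma_s\Delta_su_t.$$
Then $Y_0=0$. Orthogonality of martingale increments gives $\mathbb E\|Y_t-Y_{t-1}\|^2\le\mathbb E\|u_t-u_{t-1}\|^2$.

Let $\mathcal H_t$ be generated by $\mathcal F_t$ and $\sigma_1,\dots,\sigma_t$. Let $\mathcal H_t^-$ be generated by $\mathcal F_t$ and $\sigma_1,\dots,\sigma_{t-1}$. Denote by $\Psi(Y,\mathcal H)$ the expectation of $\mathcal G$ evaluated at the conditional law of $Y$ given $\mathcal H$. Concavity, followed by (2) and Jensen's inequality, gives
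$$\Psi(Y_t,\mathcal H_t^-)\le\Psi(Y_t,\mathcal H_{t-1})\le\Psi(Y_{t-1},\mathcal H_{t-1})+\sqrt d\,\big(\mathbb E\|u_t-u_{t-1}\|^2\big)^{1/2}.\tag{6}$$

Now condition on $\mathcal H_t^-$. The vectors $g_t$ and $v=\Delta_tu_t$ are fixed. Up to a fixed translation,
$$Y_t=X+\sigma_tv,\qquad X=\sum_{s>t}\sigma_s\Delta_su_t,$$
and $X$ is independent of $\sigma_t$. For each value of the later signs, $\langle g_t,X\rangle$ is a sign transform of the martingale
$$\langle g_t,\mathbb E_su_t-\mathbb E_tu_t\rangle,\qquad t\le s\le T.$$
The terminal value of this martingale has conditional $L^1$ norm $b_t$. By (5), $|\langle g_t,X\rangle|\le4b_t$ with conditional probability at least $1/2$.

Revealing $\sigma_t$ leaves a translate of $X$. Lemma 3.1 therefore gives
$$\Psi(Y_t,\mathcal H_t^-)-\Psi(Y_t,\mathcal H_t)\ge\frac{\sqrt{2\pi}}{16}\,\mathbb E\frac{a_t^2}{a_t+4b_t}.$$
Combine this with (6) and sum over $t$, using $\Psi(Y_0,\mathcal H_0)=\Psi(Y_T,\mathcal H_T)=0$. ∎

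### 3.3 Proof of Theorem 2.1.

Let $B=M+\sqrt{TQ}$ and let $\mathcal U$ be the compact set of admissible paths. They all stay in $\mathcal K=\{z\in\mathcal Z:\|z-Z_0\|\le B\}$. Define the value of a history by backward induction:
$$V_T(Z_1,g_1,\dots,Z_T,g_T)=\max_{u\in\mathcal U}\sum_{t=1}^T\Big(r_t-\frac{|r_t|}2\Big),\qquad V_{t-1}(h)=\min_{z\in\mathcal K}\max_{\|g\|\le1}V_t(h,z,g).$$
These functions are continuous. The learner plays a minimizing $z$ in each round, which guarantees $V_T\le V_0$. It remains to show that $V_0\le29\sqrt d\,B$.

**A random adversary.** Fix a history $h$ of length $t-1$. The sets
$$\Gamma(z)=\{g:\|g\|\le1,\ V_t(h,z,g)\ge V_{t-1}(h)\}$$
are nonempty, and $\Gamma$ has a closed graph. By Carathéodory's theorem, so does $\operatorname{conv}\Gamma$. Kakutani's theorem applies to
$$(z,\bar g)\mapsto\operatorname*{argmin}_{y\in\mathcal K}\langle\bar g,y\rangle\times\operatorname{conv}\Gamma(z).$$
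It yields a point $z\in\mathcal K$ and a finitely supported distribution on $\Gamma(z)$ whose mean satisfies $\langle\bar g,z-y\rangle\le0$ for all $y\in\mathcal K$.

Set $Z_t=z$ and draw $g_t$ from this distribution. Doing so in every round defines a finite probability space, with $\mathcal F_t$ generated by $g_1,\dots,g_t$. On each outcome, let $u$ attain the maximum in $V_T$. The value never decreases along the way, so
$$V_0\le\sum_{t=1}^T\mathbb E\Big[r_t-\frac{|r_t|}2\Big].$$

**Bounding its payoff.** Since $Z_t$ is $\mathcal F_{t-1}$-measurable and $\mathbb E_{t-1}u_t\in\mathcal K$, we have $\mathbb E\langle g_t,Z_t-\mathbb E_{t-1}u_t\rangle\le0$. Hence
$$\mathbb Er_t=\mathbb E\langle g_t,Z_t-\mathbb E_tu_t\rangle\le\mathbb Ea_t.$$
Also $b_t=\mathbb E_t|r_t-\mathbb E_tr_t|\le2\,\mathbb E_t|r_t|$. Thus $V_0\le\sum_t\mathbb E[a_t-b_t/4]$. For $a,b\ge0$,
$$(a-b/4)(a+4b)=a^2+\tfrac{15}4ab-b^2\le\tfrac{289}{64}a^2.$$
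Finally, $\sum_t(\mathbb E\|u_t-u_{t-1}\|^2)^{1/2}\le B$ by Cauchy–Schwarz. Lemma 3.2 gives
$$V_0\le\frac{289}{64}\cdot\frac{16}{\sqrt{2\pi}}\sqrt d\,B\le29\sqrt d\,B.\qquad∎$$

**Remark 3.1.** If the learner instead knows bounds $\|u_t-u_{t-1}\|\le\delta_t$, the same proof works with $B=\sum_t\delta_t$.

## 4. Adapting to an unknown path.

In Section 4.1, $\|\cdot\|$ is either the Euclidean norm or the $\ell_1$ norm, and $\|\cdot\|_*$ is its dual.

### 4.1 The algorithm and the proof of Theorem 2.2.

Let $R=\rho_d/(2\varepsilon)$ and $\Omega=\{\theta:\|\theta\|_*<R\}$. For $\theta\in\Omega$, define
$$\phi_t(\theta)=\min_{u_1,\dots,u_t\in\mathcal Z}\Big\{\sum_{s=1}^t\big(\ell_s(u_s)+R\|u_s-u_{s-1}\|\big)-\langle\theta,u_t\rangle\Big\}.\tag{7}$$
The objective is coercive. Let $U_t(\theta)$ be the endpoint $u_t$ of a minimizer, with $U_0\equiv Z_0$.

The function $\phi_t$ is concave, with supergradient $-U_t(\theta)$ at $\theta$. It is bounded, since
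$$0\le\phi_t(\theta)+\langle\theta,Z_0\rangle\le\sum_{s\le t}\ell_s(Z_0).$$
Its variation along lines in $\Omega$ is therefore uniformly bounded. So $U_t$, which equals $-\nabla\phi_t$ almost everywhere, is integrable on $\Omega$.

We need a distribution of perturbations such that any $d+1$ small translates share most of their mass. The next lemma is proved in Appendix B.

**Lemma 4.1.** *There is a bounded probability density $\nu$, centered and vanishing outside $\Omega$, such that for all $\lambda\ge0$ and all $g_0,\dots,g_d$ of dual norm at most one,*
$$\int_\Omega\min_i\nu(\theta+\lambda g_i)\,d\theta\ge1-\lambda\rho_d/R.$$

Write $\nu_g(\theta)=\int_0^1\nu(\theta+\lambda g)\,d\lambda$.

> **Algorithm 1.** Play $Z_1=Z_0$. In round $t\ge2$, play any $Z_t\in\mathcal Z$ such that, for every hinge $\ell=(c+\langle g,\cdot\rangle)_+$,
> $$(1-\varepsilon)\,\ell(Z_t)\le\int_\Omega\ell(U_{t-1}(\theta))\,\nu_g(\theta)\,d\theta.\tag{8}$$

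**Lemma 4.2.** *A point satisfying (8) exists in every round, and $Z_0$ is such a point in round one.*

*Proof.* Each hinge defines a closed convex subset of $\mathcal Z$. Take $d+1$ hinges with slopes $g_i$, and let $q=\min_i\nu_{g_i}$ on $\Omega$. By Lemma 4.1,
$$\int_\Omega q\ge\int_0^1\Big(1-\frac{\lambda\rho_d}R\Big)d\lambda=1-\varepsilon.$$
By Jensen's inequality, the point $\int U_{t-1}q\big/\int q\in\mathcal Z$ satisfies (8) for these $d+1$ hinges. For $t=1$ this point is $Z_0$.

By Helly's theorem, every finite subfamily has a common point. The sets with $c=0$ and $g=\pm e_j$ have a compact intersection. So the whole family has a common point. ∎

*Proof of Theorem 2.2.* Write $\ell_t=(c+\langle g,\cdot\rangle)_+$ and fix $\theta\in\Omega$. Let $\lambda\in[0,1]$ satisfy $\theta-\lambda g\in\Omega$. Inserting
$$\ell_t(u_t)\ge\lambda(c+\langle g,u_t\rangle),\qquad R\|u_t-u_{t-1}\|\ge\langle\theta-\lambda g,u_t-u_{t-1}\rangle$$
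into (7) gives
$$\phi_t(\theta)\ge\lambda c+\phi_{t-1}(\theta-\lambda g).$$
The right side is concave in $\lambda$, with derivative $c+\langle g,U_{t-1}(\theta-\lambda g)\rangle$ almost everywhere. Its supremum exceeds its value at zero by the integral of the positive part of this derivative. Therefore
$$\phi_t(\theta)-\phi_{t-1}(\theta)\ge\int_0^1\ell_t\big(U_{t-1}(\theta-\lambda g)\big)\,\mathbf 1\{\theta-\lambda g\in\Omega\}\,d\lambda.$$
Put $\Phi_t=\int\phi_t\,\nu$. Integrating and changing variables yields
$$\Phi_t-\Phi_{t-1}\ge\int_\Omega\ell_t(U_{t-1}(\theta))\,\nu_g(\theta)\,d\theta.\tag{9}$$
By (8), this is at least $(1-\varepsilon)\ell_t(Z_t)$. Since $\nu$ is centered, $\Phi_0=0$, and every path satisfies
$$\Phi_T\le\sum_{t=1}^T\big(\ell_t(u_t)+R\|u_t-u_{t-1}\|\big).\tag{10}$$
Summing (9) over $t$ proves the theorem. ∎

### 4.2 Nearly periodic problems.

Let $P_T^{(k)}=\sum_{t=k+1}^T\|Z_t^\star-Z_{t-k}^\star\|$ measure how far the solutions are from having period $k$.

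**Corollary 4.1.** *If $\mathcal Z$ has diameter $D$, a single algorithm with two evaluations per round satisfies, for all $T$ and $k$,*
$$\operatorname{Res}_T\le9L\rho_d\,\big(kD+P_T^{(k)}\big).$$

*Proof.* We use the aggregation template of Hadiji et al. Base algorithm $k$ runs one copy of Algorithm 1, with $\varepsilon=1/2$, on each residue class modulo $k$. Every base algorithm receives the hinge (1) computed at the aggregated play. By Theorem 2.2, base algorithm $k$ has total loss $\Lambda_k\le2\rho_d(kD+P_T^{(k)})$.

The hinges take values in $[0,D]$ on $\mathcal Z$. Play the exponentially weighted average of the base plays, with rate $1/D$ and prior $1/(k(k+1))$. This is a finite computation, since all base algorithms with $k\ge t$ have only played $Z_0$. Convexity and the inequality $e^{-x}\le1-(1-1/e)x$ on $[0,1]$ give
$$(1-1/e)\sum_t\gamma_t\le\Lambda_k+D\ln(k(k+1)).$$
Now use $\ln(k(k+1))\le k\le k\rho_d/4$ and $\operatorname{res}_t(Z_t)=4L\gamma_t/\sqrt3$. ∎

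For exactly periodic solutions, the cumulative residual thus stays bounded. This needs neither strong monotonicity nor an upper bound on the period.

### 4.3 Computation.

Condition (8) has infinitely many constraints. Up to constants, it can be met by sampling and reweighting, as shown in Appendix C.

**Proposition 4.1.** *In the Euclidean case, let $\beta,\zeta\in(0,1)$. There is a randomized algorithm such that, with probability at least $1-\beta$, for all $T$ and all paths,*
$$\sum_{t=1}^T\ell_t(Z_t)\le8\sum_{t=1}^T\ell_t(u_t)+O\big(\sqrt{d\ln(d+2)}\big)\sum_{t=1}^T\|u_t-u_{t-1}\|+\zeta.$$
*Round $t$ solves $N=O(d^3+d^2\ln(t/\beta))$ convex programs of the form (7). The remaining arithmetic is polynomial in $N$ and $\ln(2+\Delta/\zeta)$, where $\Delta$ is the diameter of the set of computed endpoints.*

## 5. Application: decoupled play in zero-sum games.

Let $A_t\in[-1,1]^{m\times n}$ be arbitrary, with the row player minimizing. For mixed strategies $x_t,y_t$, put
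$$\overline v_t=\max_j(A_t^\top x_t)_j,\qquad\underline v_t=\min_i(A_ty_t)_i,\qquad\operatorname{gap}_t=\overline v_t-\underline v_t.$$
Let $P_T=\sum_{t=2}^T(\|x_t^\star-x_{t-1}^\star\|_1+\|y_t^\star-y_{t-1}^\star\|_1)$ for any selection of equilibria.

The first evaluation shows $A_ty_t$ to the row player and $A_t^\top x_t$ to the column player. Each computes a pure best response, $i_t$ or $j_t$. The second evaluation is at $(i_t,j_t)$, and shows them $A_te_{j_t}$ and $A_t^\top e_{i_t}$ respectively. They run separate copies of the $\ell_1$ version of Algorithm 1, with $\varepsilon=1/4$, on the hinges
$$\ell_t(x)=\big(x^\top A_te_{j_t}-\underline v_t\big)_+,\qquad\ell_t'(y)=\big(\overline v_t-e_{i_t}^\top A_ty\big)_+.$$
Each hinge depends only on that player's own payoff vectors.

**Theorem 5.1.** *For every $T$, these dynamics satisfy*
$$\sum_{t=1}^T\operatorname{gap}_t\le4\rho_{\max(m,n)}\,(4+P_T).$$
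*Conversely, let $m\ge2$ be a power of two, $n=2$, $k\in\mathbb N$ and $T\ge km/2$. Every algorithm has expected cumulative gap at least $k\sqrt{m/8}$ on some sequence with $P_T\le2k$.*

*Proof of the upper bound.* Both players incur the full gap: $\ell_t(x_t)=\ell_t'(y_t)=\operatorname{gap}_t$. The value $v_t$ of the game lies in $[\underline v_t,\overline v_t]$, so
$$\ell_t(x_t^\star)+\ell_t'(y_t^\star)\le(v_t-\underline v_t)+(\overline v_t-v_t)=\operatorname{gap}_t.$$
Each simplex has $\ell_1$ diameter at most two. Adding the two guarantees from Theorem 2.2 gives
$$\tfrac32\sum_t\operatorname{gap}_t\le\sum_t\operatorname{gap}_t+2\rho_{\max(m,n)}(4+P_T).\qquad∎$$

The lower bound is proved in Appendix A.

If the games share an equilibrium, the total gap is bounded independently of $T$, even when the matrices change completely in every round. The duality-gap bound of Zhang et al. (2022), who allow only the first evaluation, is vacuous in that case.

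## 6. Discussion, limitations and future work.

In finite dimension, tracking does not need a contraction. A halfspace containing the current solution is enough, and for tame problems the price is exactly of order $\sqrt d$.

The strategy attaining this optimal bound is defined by backward induction and is not efficient. The adaptive algorithm can be implemented with convex programs, but it stores its whole history and loses a factor $\sqrt{\log d}$. We do not know whether that factor is necessary for bounds linear in $P_T^1$.

Our results for general monotone operators use two exact evaluations per round, and the second is not charged. We do not treat noisy or single-evaluation feedback for that class. Decoupling is proved only for zero-sum matrix games.

## References

- Abernethy, Agarwal, Bartlett, Rakhlin (2009). A stochastic view of optimal regret through minimax duality. COLT.
- Abernethy, Jung, Lee, McMillan, Tewari (2019). Online learning via the differential privacy lens. NeurIPS.
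- Anagnostides, Farina, Sandholm, Zhang (2025). A polynomial-time algorithm for variational inequalities under the Minty condition.
- Anagnostides, Panageas, Farina, Sandholm (2023). On the convergence of no-regret learning dynamics in time-varying games. arXiv:2301.11241.
- Argue, Gupta, Guruganesh, Tang (2020). Chasing convex bodies with linear competitive ratio. SODA.
- Burkholder (1979). A sharp inequality for martingale transforms. *Ann. Probab.* 7.
- Cai et al. (2026). Efficient online inverse optimization with $O(d)$ regret. arXiv:2609.13440.
- Christianson (2026). A linear lower bound for convex body chasing in every norm. arXiv:2610.32670.
- Cohen, Lee, Musco, Musco, Peng, Sidford (2015). Uniform sampling for matrix approximation. ITCS.
- De Meyer (2010). Price dynamics on a stock market with asymmetric information. *Games Econ. Behav.* 69.
- Duvocelle, Mertikopoulos, Staudigl, Vermeulen (2023). Multi-agent online learning in time-varying games. arXiv:1809.03066.
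- Gollapudi, Guruganesh, Kollias, Manurangsi, Paes Leme, Schneider (2021). Contextual recommendations and low-regret cutting-plane algorithms. NeurIPS.
- Gupta, Guruganesh, Lin, Mirrokni, Paes Leme, Woodruff (2026). Optimal and efficient online inverse optimization. arXiv:2610.08735.
- Hadiji, Sachs, Guzmán (2024). Tracking solutions of time-varying variational inequalities. arXiv:2406.14059.
- Korpelevich (1976). The extragradient method for finding saddle points and other problems. *Matecon* 12.
- Mertens, Zamir (1977). The maximal variation of a bounded martingale. *Israel J. Math.* 27.
- Mokhtari, Shahrampour, Jadbabaie, Ribeiro (2016). Online optimization in dynamic environments: improved regret rates for strongly convex problems. CDC.
- Sakaue (2026a). Tight regret bound for online inverse linear optimization via multiscale matrix weights. arXiv:2609.26978.
- Sakaue (2026b). Minimax-optimal small-loss regret in online convex optimization and applications to contextual search and online inverse optimization. arXiv:2611.27572.
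- Sellke (2020). Chasing convex bodies optimally. SODA.
- Simonetto (2017). Time-varying convex optimization via time-varying averaged operators. arXiv:1704.07338.
- Solodov, Tseng (1996). Modified projection-type methods for monotone variational inequalities. *SIAM J. Control Optim.* 34.
- Yang, Zhang, Jin, Yi (2016). Tracking slowly moving clairvoyant. arXiv:1605.04638.
- Zhang, Lu, Zhou (2018). Adaptive online learning in dynamic environments. NeurIPS.
- Zhang, Zhao, Luo, Zhou (2022). No-regret learning in time-varying zero-sum games. arXiv:2201.12736.
- Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. ICML.

## Appendix A. Proofs of the lower bounds.

### A.1 Theorem 2.3(a).

We repeat the standard hidden-sign construction for a fixed target; see Gupta et al. (2026). Take $Z_0=0$. A *scan* of a point $u$ consists of the $d$ operators $z\mapsto L(z_j-u_j)e_j$, for $j=1,\dots,d$.

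Let $u=p+s\sigma$, where $\sigma\in\{\pm1\}^d$ is fresh and uniform. The sign $\sigma_j$ is unknown when the $j$th point is played, so the scan costs at least $Lds$ in expectation. In all other rounds we use $F_t=0$.

One scan with $p=0$ and $s=M/\sqrt d$ costs at least $L\sqrt d\,M$, with a fixed solution.

Alternatively, use $k=\lfloor T/(2d)\rfloor\ge T/(4d)$ phases of length $2d$, and take $s=\sqrt{Q/k}$. In each phase the solution moves from $p$ to $p+s\sigma$ in $d$ equal steps, made in rounds $2,\dots,d+1$. Rounds $d+1,\dots,2d$ scan the new point. Starting at the origin gives $D_0=0$ and $P_T^\star=ks^2=Q$. The expected cost is at least
$$kLds\ge\tfrac12L\sqrt{dTQ}.$$
The larger of the two costs is at least the claimed bound. ∎

### A.2 Theorem 2.3(b).

Use $k=T/d$ phases and set $s=P/(k\sqrt d)$. Let $p$ be the previous solution, initially $Z_0$. In round $j$ of a phase, choose a nonempty open interval $J\subset[p_j-s,p_j+s]$ at distance at least $s/2$ from the $j$th coordinate of $Z_t$. Answer each query $z$, including $Z_t$, by
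$$F(z)=\tfrac L2\big(z_j-\tau(z_j)\big)e_j.$$

The $\frac12$-Lipschitz function $\tau$ is built during the round. It is always defined outside $J$, and equals the midpoint of $J$ at both endpoints. Initially it is constant. Suppose a query has $z_j\in J=(c-h,c+h)$, say with $z_j\le c$; the other case is symmetric. Replace $J$ by $(c,c+h/2)$ and extend $\tau$ linearly over the two discarded parts. The new slopes are $1/4$ and $-1/2$.

When the round ends, let $u_j$ be the midpoint of $J$ and set $\tau=u_j$ on $J$. Then $\tau(u_j)=u_j$, and every query has $z_j\ne u_j$. The residual is at least $\frac L4|Z_{t,j}-u_j|\ge Ls/8$.

At the end of the phase, $u=(u_1,\dots,u_d)$ satisfies $\|u-p\|\le s\sqrt d$. It remains to realize each round's answers by an operator whose only zero is $u$.

On the queried points, $H=\mathrm{Id}-\frac2LF$ is nonexpansive and satisfies $\|H(z)-u\|<\|z-u\|$. It therefore stays nonexpansive if we also set $H=u$ on a small ball around $u$. Extend $H$ to $\mathbb R^d$ by Kirszbraun's theorem. Then $F_t=\frac L2(\mathrm{Id}-H)$ is monotone and $L$-Lipschitz. Its zero set is the fixed-point set of $H$, which is convex and has $u$ as an isolated point. So the zero set is $\{u\}$.

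The total residual is at least $kdLs/8=L\sqrt d\,P/8$. ∎

### A.3 The lower bound in Theorem 5.1.

Let $q=m/2$ and let $h_1,\dots,h_q$ be the rows of a $q\times q$ Hadamard matrix. In each of $k$ phases, draw fresh signs $\sigma_j$ and put $w=q^{-3/2}\sum_j\sigma_jh_j$. Then $\|w\|_1\le1$ and $\langle h_j,w\rangle=\sigma_j/\sqrt q$. Choose a probability vector $x^\star=(x^+,x^-)\in\mathbb R^{2q}$ with $x^+-x^-=w$.

In round $j$ of the phase, let the two columns of $A_t$ be $\pm a/2$, where
$$a=(h_j,-h_j)-\frac{\sigma_j}{\sqrt q}\mathbf 1.$$
The strategies $x^\star$ and $(\frac12,\frac12)$ form an equilibrium of value zero. The gap is at least $\frac12|\langle a,x_t\rangle|$, whose expectation is at least $1/(2\sqrt q)$. Use $A_t=0$ after the last phase. The expected total is at least $k\sqrt q/2=k\sqrt{m/8}$, and $P_T\le2k$. ∎

## Appendix B. Proof of Lemma 4.1.

By scaling, take $R=1$. For the Euclidean norm let $\nu(\theta)\propto(1-\|\theta\|_2^2)_+$. For the $\ell_1$ norm let $\nu(\theta)=\prod_j\cos^2(\pi\theta_j/2)$ on $[-1,1]^d$, and zero elsewhere. Both densities are Lipschitz on $\mathbb R^d$, and smooth and strictly log-concave on $\Omega$.

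Add the zero vector to the list $(g_i)$ and delete repetitions, leaving at most $d+2$ vectors. Put
$$m_\lambda(\theta)=\min_i\nu(\theta+\lambda g_i),\qquad W(\lambda)=\int m_\lambda.$$
The function $m_\lambda$ vanishes outside $\Omega$, and $W$ is Lipschitz with $W(0)=1$. It suffices to show that $-W'\le\rho_d$ almost everywhere.

Fix $\lambda>0$. Let $E_i$ be the set where $m_\lambda>0$ and $i$ is the first minimizing index. Wherever $\partial_\lambda m_\lambda(\theta)$ exists, it is zero if $m_\lambda(\theta)=0$, and it equals $\langle\nabla\nu(\theta+\lambda g_i),g_i\rangle$ on $E_i$.

For $y\in E_i+\lambda g_i$ and $j\ne i$, we have $\nu(y+\lambda(g_j-g_i))\ge\nu(y)>0$. Strict log-concavity forces $\langle\nabla\nu(y),g_j-g_i\rangle>0$. Thus $i$ is the unique maximizer of $j\mapsto\langle-\nabla\nu(y),g_j\rangle$, and the sets $E_i+\lambda g_i$ are disjoint. The maximum is nonnegative, since the list contains zero. Hence, for almost every $\lambda$,
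$$-W'(\lambda)\le\int_\Omega\max_j\langle-\nabla\nu,g_j\rangle=\mathbb E\max_j\langle S,g_j\rangle,$$
where $S=-\nabla\ln\nu(\theta)$ and $\theta\sim\nu$.

Recall that at most $d+2$ centered sub-Gaussian variables with variance proxy $s^2$ have expected maximum at most $s\sqrt{2\ln(d+2)}$.

For the ball, the direction of $S$ is uniform and independent of its length. That direction is sub-Gaussian with variance proxy $1/d$, and $\mathbb E\|S\|_2=d(d+2)/(d+1)\le2d$. The expected maximum is therefore at most $2\sqrt{2d\ln(d+2)}\le\rho_d$.

For the cube, the coordinates $S_j=\pi\tan(\pi\theta_j/2)$ are independent and symmetric, with $\mathbb ES_j^2=\pi^2$. Given their absolute values, each $\langle S,g_i\rangle$ is a Rademacher sum with variance proxy at most $\|S\|_2^2$. The expected maximum is at most $\sqrt{2\ln(d+2)}\,\mathbb E\|S\|_2\le\rho_d$. ∎

## Appendix C. Proof of Proposition 4.1.

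Inequalities (9) and (10) hold for any $R>0$ and any centered density on $\Omega$. Take
$$\delta=\frac1{32(d+1)},\qquad R^2=32(d+1)\ln(1/\delta),$$
and let $\nu$ be uniform on $\Omega$. Let $\nu'$ be uniform on the ball of radius $R\sqrt{d/(d+1)}$, so that $\nu'\le2\nu$.

**Sampling.** Fix $\|g\|\le1$ and let $\theta\sim\nu'$. The segment $[\theta,\theta+g]$ lies in $\Omega$ unless $\langle\theta,g\rangle\ge R^2/(4(d+1))$. This event has probability at most $\delta$, because $\langle\theta,g\rangle$ is sub-Gaussian with variance proxy $R^2/(d+1)$. So $\nu_g\ge\nu'/2$ outside a set of $\nu'$-measure at most $\delta$, and (9) gives
$$\Phi_t-\Phi_{t-1}\ge\frac12\int_0^\infty\big(\nu'\{\ell_t(U_{t-1})>s\}-\delta\big)_+ds.$$

Draw $N=O(\delta^{-2}(d+\ln(t/\beta)))$ independent $\theta_k\sim\nu'$, with $\delta N$ an integer, and compute $p_k=U_{t-1}(\theta_k)$. By the Vapnik–Chervonenkis inequality, with probability at least $1-\beta/(2t^2)$, every halfspace has empirical frequency within $\delta$ of its probability. On this event, whichever hinge the environment chooses,
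$$\Phi_t-\Phi_{t-1}\ge\frac1{2N}\sum_{k\notin K}\ell_t(p_k),\tag{11}$$
where $K$ indexes the $2\delta N$ largest values of $\ell_t(p_k)$.

**Reweighting.** We limit the influence of each sample by the leverage-reduction method of Cohen et al. (2015). Put $\hat p_k=(1,p_k)$, $\zeta_t=\zeta/t^2$ and $\chi=4(d+1)/N\le1$. For weights $w_k$, define
$$\Sigma=\operatorname{diag}(0,\zeta_t^2I_d)+\sum_kw_k^2\hat p_k\hat p_k^\top,\qquad\operatorname{lev}_k=w_k^2\,\hat p_k^\top\Sigma^{-1}\hat p_k.$$
Start from $w_k=1$. While some $\operatorname{lev}_k$ exceeds $\chi$, halve $w_k^2$.

Such a step leaves $\operatorname{lev}_k>\chi/2$ and does not decrease the other leverages. Since leverages sum to at most $d+1$, at most $N/2$ weights are ever changed. Keeping only the diagonal term and one unchanged sample in $\Sigma$ shows that $\operatorname{lev}_k\le w_k^2(1+\Delta^2/\zeta_t^2)$. So each weight is reduced $O(\ln(N(1+\Delta/\zeta_t)))$ times. When the loop ends, play
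$$Z_t=\frac{\sum_kw_kp_k}{\sum_kw_k}.$$

**The loss.** Write $\ell_t=(c+\langle g,\cdot\rangle)_+$ and $y_k=w_k(c+\langle g,p_k\rangle)$. The leverage bound and Cauchy–Schwarz give $y_k^2\le\chi(\zeta_t^2+\|y\|_2^2)$. Using $\|y\|_2^2\le\|y\|_\infty\|y\|_1$, we obtain
$$\|y\|_\infty\le\chi\|y\|_1+\zeta_t.$$

Suppose $\ell_t(Z_t)>0$, and let $Y=\sum_k(y_k)_+$. Then $\|y\|_1\le2Y$ and $\ell_t(Z_t)\le2Y/N$. The indices in $K$ contribute at most
$$2\delta N(2\chi Y+\zeta_t)\le Y/2+N\zeta_t/16$$
to $Y$. Together with (11), this gives
$$\ell_t(Z_t)\le\frac4N\sum_{k\notin K}\ell_t(p_k)+\frac{\zeta_t}4\le8(\Phi_t-\Phi_{t-1})+\frac{\zeta_t}4.$$
The same inequality holds trivially when $\ell_t(Z_t)=0$. A union bound over $t$, summation and (10) complete the proof. ∎
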